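\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\rad}{rad}

\title{Sets without Nonlinear Roth Configurations\\ beyond the Exponent Four-Fifths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How large can a subset of $\{1,\ldots,N\}$ be if it contains no configuration $x,\ x+y,\ x+y^2$ with $y\neq0$? Call the answer $R(N)$. A random construction gives $R(N)\gg N^{3/4}$, and the best previous lower bound, obtained by Younis in 2019, has exponent $0.7685\ldots$. We prove that
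\[
 \liminf_{N\to\infty}\frac{\log R(N)}{\log N}\geq\beta_*:=0.8269\ldots.
\]
The main new point is that the same restrictions on digits can be used twice. Applied to the term $x+y^2$, they force $y$ to be divisible by a large modulus. Applied to the term $x+y$, they make the remaining configurations rare enough to be deleted.
\end{abstract}

\section{Introduction}

A \emph{nonlinear Roth configuration} is a triple of integers
\begin{equation}\label{eq:config}
 x,\quad x+y,\quad x+y^2\qquad(y\in\Z\setminus\{0\}).
\end{equation}
Let $R(N)$ be the size of a largest subset of $\{1,\ldots,N\}$ that contains no such triple. The polynomial Szemer\'edi theorem of Bergelson and Leibman~\cite{BL} shows that $R(N)=o(N)$. Peluse and Prendiville gave the first effective estimate~\cite{PP1}, and then strengthened it to $R(N)\ll N/(\log N)^c$ with an absolute $c>0$~\cite{PP2}. For sets without the two-point pattern $x,\ x+y^2$ a power saving has recently been obtained~\cite{OAI}, but to our knowledge it is open whether $R(N)\ll N^{1-c}$.

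In the other direction, each point of $\{1,\ldots,N\}$ starts $O(\sqrt N)$ configurations, so choosing a random set of density $cN^{-1/4}$ and deleting one point from each configuration gives $R(N)\gg N^{3/4}$. One can also ignore the middle term and avoid square differences altogether. Ruzsa~\cite{Ruzsa} did this by restricting the digits in even positions of a base-$m$ expansion, and obtained the exponent $0.7330\ldots$. Krachun~\cite{Krachun} recently reached $0.7527\ldots$. His sets of residues do contain square differences, but they carry a rank function which decreases along each of them, and the rank determines the interval of integers in which a residue is placed.

The best known construction that uses all three terms is due to Younis~\cite[Theorem~1.1]{Younis}. He observed that if the digit in position $j$ is confined to a small set, then a milder restriction suffices in position $2j$. Alternating between two sets of digits in base $65$, he proved that $R(N)\geq N^{\gamma-o(1)}$, where
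\[
 \gamma=\frac12+\frac{\log_{65}7}{3}+\frac{\log_{65}17}{6}=0.7685\ldots.
\]

These three digit constructions share a final step. Conditions modulo $q^2$ force $q\mid y$, and $q$ is taken so large that no nonzero multiple of $q$ is a possible value of $y$. We take $q$ smaller by a power of $N$. When $q\mid y$, the point $x+y^2$ satisfies all the conditions modulo $q^2$ automatically, but $x+y$ does not: the upper half of its digits must still be admissible, and it must have the same rank as $x$. After a random dilation this is unlikely, so the surviving configurations can be deleted. We combine this argument with Krachun's ranks and with a refinement of Younis's alternating digits. We also weight the ranks coming from different primes so as to make equality of ranks as rare as we can. This leads to the following bound.

\begin{theorem}\label{thm:main}
We have
\[
 \liminf_{N\to\infty}\frac{\log R(N)}{\log N}\geq
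 \beta_*:=\frac{2\Lambda+15/8}{3\Lambda-5}=0.8269\ldots,
\]
where $\Lambda=12.5008\ldots$ is the explicit constant defined in \eqref{eq:Lambda}. In particular, for all large $N$ there is a subset of $\{1,\ldots,N\}$ of size at least $N^{0.8269}$ with no configuration \eqref{eq:config}.
\end{theorem}

Theorem~\ref{thm:main} does not determine the order of magnitude of $R(N)$, and that problem remains open. The proof occupies Section~\ref{sec:construction}. It is self-contained, and its numerical input is one table which can be checked by hand. Section~\ref{sec:optimality} comments on what the different steps contribute and on the room left in the method.

\section{The construction}\label{sec:construction}

Write $\rad(q)$ for the product of the primes dividing $q$, and $d(q)$ for the number of divisors of $q$. For $z\in\F_p$, let $[z]\in\{0,\ldots,p-1\}$ be its least nonnegative representative. We first adapt the ranked blocks of~\cite{Krachun} to three-term configurations and their dilates.

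\begin{definition}\label{def:block}
For $q\geq2$, let
\[
 G_q=\{\xi\in\Z/q^2\Z:\ \xi\equiv1\pmod{\rad(q)}\},
\]
a group of units of order $q^2/\rad(q)$. A \emph{ranked block of level $q$} is a set $\cC\subseteq\Z/q^2\Z$ together with a \emph{rank} $h:\cC\to\Z_{\geq0}$ such that, for every $\xi\in G_q$ and every integer $y$ not divisible by $q$,
\begin{equation}\label{eq:descent}
 x,\ x+\xi y,\ x+\xi y^2\in\cC
 \quad\Longrightarrow\quad h(x+\xi y^2)<h(x).
\end{equation}
Its \emph{multiplicity} is the largest number of elements of $\cC$ that have both the same residue modulo $q$ and the same rank.
\end{definition}

\begin{definition}\label{def:chain}
Let $p\equiv3\pmod4$ be prime. As in~\cite{Krachun}, a \emph{Paley chain} is a sequence $S=(s_0,\ldots,s_{t-1})$ in $\F_p$ such that $s_b-s_a$ is a nonzero square whenever $a<b$; we assume $t\geq2$. A \emph{scaled chain} is a Paley chain with a multiplier $\lambda_s\in\F_p^\times$ attached to each $s\in S$. For a scaled chain we put
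\begin{equation}\label{eq:tau}
 k_s=\max_{s'\in S\setminus\{s\}}\bigl[\lambda_s(s'-s)^2\bigr],
 \qquad
 \tau=t^{2/3}\prod_{s\in S}(p-k_s)^{1/(3t)},
 \qquad
 \alpha=\frac{\log\tau}{\log p}.
\end{equation}
\end{definition}

In the next lemma, the division of the even positions into two classes is the one used by Younis~\cite{Younis}, and the digits in the first class are treated as in~\cite{Krachun}. In the second class, we let the admissible digits in position $2j$ depend on the actual value of the digit in position $j$. A dependence of this kind also appears in Beker's skew-corner-free sets~\cite{Beker}.

\begin{lemma}[A block at one prime]\label{lem:local}
Fix a scaled chain in $\F_p$. For every $n\geq2$ there are positive integers $L,E$ with
\[
 \log L=\tfrac n2\log\tau+O(\log n),\qquad
 \log E=\tfrac n2\log\tau+O(\log n),
\]
and a ranked block $(\cC,h)$ of level $p^n$, such that:
\begin{enumerate}
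\item[\textup{(i)}] $|\cC|=p^nLE$, and $0\leq h<LE$;
\item[\textup{(ii)}] if $x,x'\in\cC$ are congruent modulo $p^n$, then $|h(x)-h(x')|<E$;
\item[\textup{(iii)}] the multiplicity is at most $p^{\lceil n/2\rceil}$.
\end{enumerate}
The implied constants depend only on $p$.
\end{lemma}

\begin{proof}
Let $x_0,\ldots,x_{2n-1}$ be the base-$p$ digits of $x\in\Z/p^{2n}\Z$, with $x_0$ the least significant. Call an even position $i<2n$ \emph{primary} if $i=0$ or the $2$-adic valuation of $i$ is odd, and \emph{secondary} otherwise. If $i$ is secondary, then $i/2$ is primary and $0<i/2<n$. Each of the ranges $[0,n)$ and $[n,2n)$ contains $n/3+O(\log n)$ primary and $n/6+O(\log n)$ secondary positions. Put
\[
 I_0=\{i/2:\ i\text{ secondary},\ i<n\},\qquad
 I_1=\{i/2:\ i\text{ secondary},\ n\leq i<2n\}.
\]
These are disjoint sets of primary positions below $n$. For $\nu\in\{0,1\}$, fix nonnegative integers $m_{\nu,s}$, $s\in S$, with sum $|I_\nu|$, each differing from $|I_\nu|/t$ by less than one.

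We define $\cC$ by three conditions, none of which involves the digits in odd positions:
\begin{enumerate}
\item[(a)] $x_i\in S$ for every primary $i$;
\item[(b)] $[\lambda_sx_i]<p-k_s$ for every secondary $i$, where $s=x_{i/2}$;
\item[(c)] for $\nu\in\{0,1\}$, each $s\in S$ occurs exactly $m_{\nu,s}$ times among the digits $x_i$ with $i\in I_\nu$.
\end{enumerate}
The \emph{word} of $x\in\cC$ is the sequence of its digits in even positions, and its \emph{lower word} is the part of this sequence in positions below $n$. Let $P_0$ and $P_1$ be the numbers of primary positions in $[0,n)$ and $[n,2n)$. The number of lower words is
\[
 L=t^{P_0-|I_0|-|I_1|}\cdot
 \frac{|I_0|!}{\prod_sm_{0,s}!}\cdot
 \frac{|I_1|!}{\prod_sm_{1,s}!}\cdot
 \prod_{s\in S}(p-k_s)^{m_{0,s}},
\]
and by (c) each of them extends to exactly
\[
 E=t^{P_1}\prod_{s\in S}(p-k_s)^{m_{1,s}}
\]
words. By Stirling's formula, both $\log L$ and $\log E$ are equal to
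\[
 \frac n3\log t+\frac n{6t}\sum_{s\in S}\log(p-k_s)+O(\log n)
 =\frac n2\log\tau+O(\log n).
\]

For $x\in\cC$ and even $i$, define the \emph{index}
\[
 \iota_i(x)=
 \begin{cases}
 a,&\text{if $i$ is primary and $x_i=s_a$},\\
 [\lambda_sx_i],&\text{if $i$ is secondary and $x_{i/2}=s$}.
 \end{cases}
\]
By induction on $i$, the digits $x_0,x_2,\ldots,x_i$ and the indices $\iota_0(x),\iota_2(x),\ldots,\iota_i(x)$ determine each other. Number the words from $0$ to $LE-1$ in decreasing lexicographic order of $(\iota_0,\iota_2,\ldots,\iota_{2n-2})$, and let $h(x)$ be the number of the word of $x$. Property (i) holds because there are $n$ odd positions. The $E$ extensions of a lower word receive consecutive numbers, which gives (ii). The rank of $x$ and its residue modulo $p^n$ determine all its digits except those in the $\lceil n/2\rceil$ odd positions of $[n,2n)$, which gives (iii).

It remains to check \eqref{eq:descent}. Let $\xi\equiv1\pmod p$ and $y=p^ju$, where $0\leq j<n$ and $p\nmid u$. Suppose that $x$, $x'=x+\xi y$ and $x''=x+\xi y^2$ lie in $\cC$. Then $x'$ agrees with $x$ in all positions below $j$, while $x''$ agrees with $x$ in all positions below $2j$, and
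\[
 x'_j\equiv x_j+u,\qquad x''_{2j}\equiv x_{2j}+u^2\pmod p.
\]
It is therefore enough to prove that $\iota_{2j}(x'')>\iota_{2j}(x)$.

If $2j$ is primary, then $x_{2j}=s_a$ and $x''_{2j}=s_b$, where $s_b-s_a$ is a nonzero square. If $b<a$, then $s_a-s_b$ would be a nonzero square too, which is impossible for $p\equiv3\pmod4$. Hence $b>a$.

If $2j$ is secondary, then $j$ is primary and $j<2j$. Thus $s=x_j=x''_j$ and $s'=x'_j$ are distinct elements of $S$, with $s'-s\equiv u\pmod p$. The integer $\delta=[\lambda_su^2]$ satisfies $1\leq\delta\leq k_s$, and $\iota_{2j}(x'')\equiv\iota_{2j}(x)+\delta\pmod p$. By (b) we have $\iota_{2j}(x)+\delta<p$, so this congruence is an equality, and the index increases in this case as well.
\end{proof}

To pass to the integers, we put residues of different ranks into different intervals, following~\cite{Krachun}. Our intervals are much longer than the modulus $q^2$, and so they may contain configurations with $q\mid y$. The multiplicity controls how long they can be before these configurations become too numerous to delete.

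\begin{lemma}[Lifting with deletion]\label{lem:lift}
Let $(\cC,h)$ be a ranked block of level $q$, with ranks in $\{0,\ldots,H-1\}$ and multiplicity at most $Z$. If $M$ is a positive integer with
\begin{equation}\label{eq:M}
 M\leq\frac{q}{4Z\rad(q)\,d(q)},
\end{equation}
then
\[
 R(2Hq^2M^2)\geq\tfrac12|\cC|M^2.
\]
\end{lemma}

\begin{proof}
For $\xi\in G_q$, call $z\in\cC$ \emph{bad} if there is an integer $m$ with $0<|m|<M$ such that
\begin{equation}\label{eq:bad}
 z+\xi qm\in\cC\qquad\text{and}\qquad h(z+\xi qm)=h(z).
\end{equation}
Fix $z$ and $m$, and choose $\xi\in G_q$ uniformly at random. Since $z+\xi qm\equiv z\pmod q$, condition \eqref{eq:bad} confines $\xi m$ to a set of at most $Z$ residues modulo $q$ which does not depend on $\xi$. Each of these residues is attained by at most $q\gcd(m,q)$ values of $\xi$ modulo $q^2$. Hence \eqref{eq:bad} has probability at most $Z\rad(q)\gcd(m,q)/q$. Moreover,
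\[
 \sum_{m=1}^{M}\gcd(m,q)\leq\sum_{e\mid q}e\left\lfloor\frac Me\right\rfloor\leq Md(q).
\]
So $z$ is bad with probability at most $2MZ\rad(q)d(q)/q\leq1/2$. Fix $\xi$ for which at most half of the elements of $\cC$ are bad.

Put $W=q^2M^2$, and define
\[
 \cB=\{u+2Wh(\xi u):\ 1\leq u\leq W,\ \xi u\in\cC,\ \xi u\text{ is not bad}\}
 \subseteq\{1,\ldots,2HW\}.
\]
Different values of $u$ give different elements, as one sees by reducing modulo $2W$. Since $\xi$ is a unit, each residue modulo $q^2$ equals $\xi u$ for exactly $M^2$ values of $u$. Thus $|\cB|\geq|\cC|M^2/2$. Since $q^2\mid W$, for every $x\in\cB$ the residue $\xi x$ belongs to $\cC$ and is not bad, and
\[
 x\in J_{h(\xi x)},\qquad\text{where } J_a=(2Wa,\ 2Wa+W].
\]

Suppose that $x,x+y,x+y^2\in\cB$ with $y\neq0$. If $q\nmid y$, then \eqref{eq:descent} gives $h(\xi x+\xi y^2)<h(\xi x)$. This puts $x+y^2$ in an earlier interval than $x$, although $y^2>0$. Hence $y=qm$ with $m\neq0$. Now $x+y^2\equiv x\pmod{q^2}$, so these two points lie in the same interval. It follows that $y^2<W$, that is, $|m|<M$. Also $|y|<W$, while points of different intervals are more than $W$ apart. Therefore $x+y$ lies in the same interval as $x$, which means that $h(\xi x+\xi qm)=h(\xi x)$. So $\xi x$ is bad, a contradiction.
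\end{proof}

For a single prime, Lemmas~\ref{lem:local} and~\ref{lem:lift} allow $M=p^{n/2-o(n)}$ and give the exponent $(2+\alpha)/(3+\alpha)$. For each of the chains used below this is less than $0.73$, because the range of the rank is too costly. As in~\cite{Krachun}, that cost can be shared among several primes by adding their ranks. Here we also want a small multiplicity. Within a residue class modulo $p^n$, the rank of Lemma~\ref{lem:local} takes only $E$ of its $LE$ values. We therefore give some of the primes increasing weights, so that their contributions can be recovered separately from the sum.

\begin{lemma}[Gluing with staggered weights]\label{lem:glue}
For $1\leq i\leq\ell$, let $(\cC_i,h_i)$ be a block of level $p_i^{n_i}$ given by Lemma~\ref{lem:local}, with parameters $L_i,E_i$, where the primes $p_i$ are distinct. Fix $0\leq\ell_0<\ell$, and put
\[
 q=\prod_{i=1}^{\ell}p_i^{n_i},\qquad
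 w_i=\prod_{\ell_0<j<i}E_j,
\]
so that $w_i=1$ for $i\leq\ell_0+1$. Regard $\cC=\prod_i\cC_i$ as a subset of $\Z/q^2\Z$ by the Chinese remainder theorem, and let $h=\sum_iw_ih_i$. Then $(\cC,h)$ is a ranked block of level $q$, with ranks less than $H$ and multiplicity at most $Z$, where
\begin{equation}\label{eq:HZ}
 H=\sum_{i=1}^{\ell}w_iL_iE_i,\qquad
 Z=\prod_{i=1}^{\ell_0}E_i\cdot\prod_{i=1}^{\ell}p_i^{\lceil n_i/2\rceil}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi\in G_q$ and $q\nmid y$, and suppose that $x,x+\xi y,x+\xi y^2\in\cC$. If $p_i^{n_i}\mid y$, then $x$ and $x+\xi y^2$ have the same $i$th coordinate. For every other $i$, and there is at least one, $h_i$ is smaller at $x+\xi y^2$ than at $x$. As the weights are positive, \eqref{eq:descent} follows. The bound $h<H$ comes from Lemma~\ref{lem:local}(i).

Now consider the elements of $\cC$ with a given residue modulo $q$ and a given rank. By Lemma~\ref{lem:local}(ii), the vector $(h_1,\ldots,h_{\ell_0})$ takes at most $E_1\cdots E_{\ell_0}$ values on them. If two of these elements have the same vector, then the differences $\Delta_i$ of their remaining local ranks satisfy
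\[
 \Delta_{\ell_0+1}+E_{\ell_0+1}\Delta_{\ell_0+2}
 +E_{\ell_0+1}E_{\ell_0+2}\Delta_{\ell_0+3}+\cdots=0,
 \qquad|\Delta_i|<E_i.
\]
Reduction modulo $E_{\ell_0+1}$ shows that $\Delta_{\ell_0+1}=0$. Dividing by $E_{\ell_0+1}$ and repeating, we find that all the $\Delta_i$ vanish. Hence the full vector $(h_1,\ldots,h_\ell)$ also takes at most $E_1\cdots E_{\ell_0}$ values. By Lemma~\ref{lem:local}(iii), each value is taken at most $\prod_ip_i^{\lceil n_i/2\rceil}$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The table lists ten scaled chains, with the multipliers and the numbers $k_s$ in the order of the chain. The underlying Paley chains for $p=3,11,19,31$ are those of~\cite{Krachun}. The last column is computed from \eqref{eq:tau} and rounded up.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{rrlllc}
$i$ & $p_i$ & chain $S$ & multipliers $\lambda_s$ & $k_s$ & $1/\alpha_i$\\
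\hline
1 & 3 & $(0,1)$ & $1,1$ & $1,1$ & $1.5850$\\
2 & 7 & $(0,1,2)$ & $2,1,2$ & $2,1,2$ & $1.5095$\\
3 & 11 & $(0,3,1,4)$ & $3,3,3,3$ & $5,5,5,5$ & $1.5761$\\
4 & 19 & $(0,5,11,9,16)$ & $1,17,7,16,11$ & $9,7,11,9,9$ & $1.6022$\\
5 & 23 & $(0,1,2,3,4)$ & $6,6,1,6,6$ & $8,8,4,8,8$ & $1.5746$\\
6 & 31 & $(0,25,14,1,19,8,2)$ & $8,7,25,7,25,7,8$ & $18,14,18,7,18,14,18$ & $1.5560$\\
\hline
7 & 71 & $(0,1,\ldots,6)$ & $18,18,1,1,1,18,18$ & $24,24,16,9,16,24,24$ & $1.6340$\\
8 & 479 & $(0,1,\ldots,12)$ & all equal to $1$ & $\max(s,12-s)^2$ & $1.6692$\\
9 & 311 & $(0,1,\ldots,10)$ & all equal to $1$ & $\max(s,10-s)^2$ & $1.6707$\\
10 & 47 & $(0,1,2,3,4)$ & $12,1,1,1,12$ & $14,9,4,9,14$ & $1.6925$
\end{tabular}
\end{center}

To check that $(0,1,\ldots,t-1)$ is a Paley chain, one only needs the primes below $t$ to be squares modulo $p$. To illustrate the column $k_s$, take $p=31$ and $s=1$. The squares $(s'-s)^2$ are $1,14,18$ modulo $31$, and multiplication by $7$ sends them to $7,5,2$. Hence $k_s=7$.

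Set
\[
 \theta_1=\cdots=\theta_7=1,\qquad
 \theta_8=\tfrac12,\qquad\theta_9=\tfrac14,\qquad\theta_{10}=\tfrac18,
\]
so that $\sum_i\theta_i=63/8$, and define
\begin{equation}\label{eq:Lambda}
 \Lambda=\sum_{i=1}^{10}\frac{\theta_i}{\alpha_i}=12.5008\ldots.
\end{equation}
Let $U$ be a real parameter tending to infinity. Apply Lemma~\ref{lem:local} to the $i$th chain with $n_i=\lfloor\theta_iU/\log\tau_i\rfloor$. Then both $\log L_i$ and $\log E_i$ equal $\theta_iU/2+o(U)$. Glue the ten blocks by Lemma~\ref{lem:glue} with $\ell_0=6$. For every $i$ we have
\[
 \log w_i=\frac U2\sum_{6<j<i}\theta_j+o(U)=(1-\theta_i)U+o(U),
\]
so each term $w_iL_iE_i$ in \eqref{eq:HZ} is $e^{U+o(U)}$. The glued block therefore satisfies
\[
\begin{aligned}
 \log q&=\Lambda U+o(U),&\qquad
 \log|\cC|&=\left(\Lambda+\tfrac{63}8\right)U+o(U),\\
 \log H&=U+o(U),&
 \log Z&=\tfrac12(\Lambda+6)U+o(U).
\end{aligned}
\]
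Here $\rad(q)$ is constant and $d(q)=O(U^{10})$. Since $\Lambda>6$, the largest integer $M$ satisfying \eqref{eq:M} is positive for large $U$, and
\[
 \log M=\tfrac12(\Lambda-6)U+o(U).
\]
Writing $N_U=2Hq^2M^2$, we obtain from Lemma~\ref{lem:lift} that
\[
 \log N_U=(3\Lambda-5)U+o(U),\qquad
 \log R(N_U)\geq\left(2\Lambda+\tfrac{15}8\right)U+o(U).
\]
Given $0<\varepsilon<1$ and a large integer $N$, take $U=(1-\varepsilon)\log N/(3\Lambda-5)$. Then $N_U\leq N$, and so
\[
 \log R(N)\geq\log R(N_U)\geq\bigl((1-\varepsilon)\beta_*+o(1)\bigr)\log N.
\]
Letting $\varepsilon\to0$ proves the first assertion. Finally, $\beta_*$ is a decreasing function of $\Lambda$. The rounded values in the table give $\Lambda<12.5013$, and hence $\beta_*>26.8776/32.5039>0.8269$.
\end{proof}

\section{Discussion of optimality}\label{sec:optimality}

We end with some remarks which are not needed for the proof. Most of the gain over~\cite{Younis} comes from the deletion step. If the same block is lifted with $M=1$, so that nothing has to be deleted, the exponent is only
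\[
 \frac{\Lambda+63/8}{2\Lambda+1}=0.7836\ldots.
\]
The comparison is clearest in the idealised situation where many primes have the same value of $\alpha$, so that the cost of the rank is negligible. The exponent is then $(1+\alpha)/2$ without deletion and $2/(3-\alpha)$ with it. For sets of digits of square-root size, that is, for $\alpha=1/2$, these are $3/4$ and $4/5$. We pass $4/5$ because all the chains in the table have $\alpha>0.59$.

The constant $\beta_*$ is not the limit of the method. Suppose that Lemma~\ref{lem:glue} is used with $\ell=\ell_0+r$ primes, where $\theta_i=1$ for $i\leq\ell_0$ and the remaining $\theta_i$ are $1,1/2,\ldots,2^{1-r}$. The computation above then gives the exponent
\begin{equation}\label{eq:general}
 \frac{2\sum_i\theta_i/\alpha_i+2-2^{1-r}}{3\sum_i\theta_i/\alpha_i+1-\ell_0}.
\end{equation}
Adding a prime to the first group increases the numerator by $2/\alpha$ and the denominator by $3/\alpha-1$. It improves on $\beta_*$ exactly when $\alpha>3-2/\beta_*=0.581\ldots$. Appending a prime to the second group helps as soon as $\alpha>3\beta_*-2=0.480\ldots$, but by a small amount: the chain $(0,1,\ldots,6)$ modulo $191$, with all multipliers equal to $1$, gains less than $0.001$. We have not searched systematically for scaled chains, nor used the prime $2$ or the primes congruent to $1$ modulo $4$.

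Such refinements cannot bring the exponent close to $1$ unless $\alpha$ is close to $1$, because \eqref{eq:general} is at most $2/(3-\max_i\alpha_i)$. The largest value in our table is $\alpha=0.662\ldots$, at $p=7$, for which this ceiling is $0.855\ldots$. Deciding whether $R(N)=N^{1-o(1)}$ is thus likely to require a different idea.

\end{document}
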